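\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\Pass}{\mathrm{Pass}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\Front}{\mathrm{Front}}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\Extend}{\mathrm{Extend}}

\title[A path-following proof of the sampling Local Lemma]{A path-following
proof of the sampling Lov\'asz Local Lemma for atomic constraint satisfaction
problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

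\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jain, Pham, and Vuong
that the solutions of an atomic constraint satisfaction problem can be sampled
in nearly-linear time under a local lemma type condition. Suppose that there
are $n$ variables and $m$ constraints, and that each constraint involves at
most $k$ variables, is violated with probability at most $p$, and shares
variables with at most $\Delta$ constraints. When $4ep\Delta^2\le 1$, our
algorithm returns an exactly uniform solution, and with probability at least
$1-\epsilon$ it does so in time $(n+mk)$ times a polylogarithmic factor.

The algorithm is a Moser--Tardos type repair, occasionally preceded by a few
repair steps run backwards. It is exact because a directed graph with in- and
out-degrees at most one matches its sources to its sinks. The proof uses no
projection, mixing time bound, $2$-tree expansion, or recursive sampler.
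\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ independent random variables, each uniform on a finite set, and a
family $\mc{C}$ of $m\ge1$ constraints. A constraint $C$ involves a nonempty
set $\vbl(C)$ of variables, and it is \emph{atomic} if it forbids exactly one
assignment to them. Let $p$ be the largest probability that a constraint is
violated, and let $\Delta\ge1$ be a given number with
\begin{equation}\label{eqn:degree}
\#\{C'\in\mc{C}:\vbl(C')\cap\vbl(C)\ne\emptyset\}\le\Delta
\quad\text{for all }C\in\mc{C}.
\end{equation}
If $ep\Delta\le1$, then a satisfying assignment exists by the Lov\'asz Local
Lemma \cite{EL75}, and the algorithm of Moser and Tardos \cite{MT10} finds one.
Finding a \emph{uniformly random} one takes more: Bez\'akov\'a et
al.\ \cite{BGGGS19} showed that the associated counting problem is hard once
$p\Delta^2$ exceeds a large constant, even for $k$-CNF formulas.

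Following the work of Moitra \cite{Moi19}, fast samplers for atomic constraints
were obtained by running the Glauber dynamics on a projection of the solution
space \cite{FGYZ21,FHY21}. Jain, Pham, and Vuong \cite{JPV21} widened the range
of this method considerably through an information percolation argument. He,
Sun, and Wu \cite{HSW21} simplified that argument and made the sampler exact,
using bounding chains. For general constraints, He, Wang, and Yin \cite{HWY22}
gave a recursive sampler under a condition of the form $p\Delta^5\lesssim1$.

A second approach, introduced in this setting by Wang and Yin \cite{WY24},
inserts the constraints one at a time. In 2026, Liu, Wang, Yin, Zhang, and Zhou
\cite{LWYZZ26} found an expansion over $2$-trees which gives approximate
counting for general constraints when $4ep\Delta^2\le1$. Samplers under this
condition, or a constant factor away from it, followed in concurrent work of
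Achlioptas \cite{Ach26}, of Jain, Mizgerd, and Pham \cite{JMP26}, and in later
versions of \cite{LWYZZ26}. The sampler in the third version of \cite{LWYZZ26}
is exact and has expected running time $\tilde O(n+mk\Delta^2)$. It is the
simplest one we know of in this regime, and the closest to ours.

\subsection{Our results}
Throughout, every constraint involves at most $k$ variables, every variable
takes at most $q$ values, and $\tilde O$ hides polylogarithmic factors in
$n,\Delta,k,q,1/\epsilon$. Note that $m\le n\Delta$. We prove the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, given atomic constraints with
\[4ep\Delta^2\le1,\]
outputs an exactly uniform satisfying assignment. For every $\epsilon\in(0,1)$,
it stops within time $\tilde O(n+mk)$ with probability at least $1-\epsilon$.
\end{theorem}

This contains both main theorems of \cite{JPV21}, which we state together.

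\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{JPV21}}]\label{thm:JPV}
For every $\eta\in(0,1)$ there are $c,p_0,q_0>0$ with the following property.
Suppose that the constraints are atomic and that one of the conditions below
holds, where in \textup{(a)--(e)} every variable takes exactly $q$ values and
every constraint involves exactly $k\ge2$ variables.
\begin{enumerate}[\upshape(a)]
\item $k\ge3$, $q\ge q_0$, and $\Delta\le c\,q^{(k-1)/3+o_q(1)}$.
\item $k=2$, $q\ge q_0$, and $\Delta\le c\,q^{4/9+o_q(1)}$.
\item $q\ge4$ and $\Delta\le c\,q^{0.221k}/(k^2q\log q)$.
\item $q=3$ and $\Delta\le c\,3^{0.2k}/k^2$.
\item $q=2$ and $\Delta\le c\,2^{0.1742k}/k^2$.
\item $p\le p_0$ and $p\Delta^{7.043+o_p(1)}\le1$.
\end{enumerate}
Then, for every $\epsilon\in(0,1)$, one can sample within total variation
distance $\epsilon$ of the uniform distribution on satisfying assignments in
worst-case time $\tilde O(n((n/\epsilon)^\eta+\Delta)\Delta k)$.
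\end{theorem}

\begin{proof}[Proof, given Theorem \ref{thm:main}]
Take $c=1/7$, $q_0$ large, and $p_0\le49^{-2}$ small. In (a)--(e) we have
$p=q^{-k}$ and $\Delta\le q^{k/2}/7$. In (f) we have $p\Delta^4\le1$, so that
$p\Delta^2\le\sqrt{p}$. In every case $p\Delta^2\le1/49$, and hence
$4ep(\Delta+1)^2\le16e/49<1$. Thus Theorem \ref{thm:main} applies, whether or
not a constraint is counted among its own neighbors. Run its algorithm, and
output an arbitrary assignment if the time bound is exceeded. This changes the
output with probability at most $\epsilon$, and takes time
$\tilde O(n+mk)\le\tilde O(n\Delta k)$.
\end{proof}

\begin{remark}
The condition $4ep\Delta^2\le1$ is due to \cite{LWYZZ26}. What is new here is
the proof, together with the running time and its tail bound. The tail bound
matters for Theorem \ref{thm:JPV}: from a bound on the expected time alone,
Markov's inequality would lose a factor of $1/\epsilon$.
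\end{remark}

\begin{remark}
We use atomicity only to evaluate a constraint, compute its violation
probability, and draw a uniform violating assignment, each in time
$\tilde O(k)$. Theorem \ref{thm:main} holds for all constraints allowing these
operations. For instance, it samples proper $q$-colorings of a $k$-uniform
hypergraph, with one constraint per edge, when $4e\Delta^2\le q^{k-1}$. It does
not cover constraints given only by an evaluation oracle, which
\cite{LWYZZ26} does.
\end{remark}

\subsection{Techniques}
Suppose that we hold a uniform solution and add a constraint which it violates.
The natural repair is to resample a block of variables around this constraint,
and to continue in the same way while violations remain. The result is biased.
A constraint that straddles the boundary of the block was satisfied before the
resampling, and this is information about the variables outside the block,
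which we have kept. We discard the information by writing
\[
\mathbf{1}[\text{all straddling constraints held}]
=1-\sum_{C}\mathbf{1}[C\text{ was the first of them to be violated}].
\]
Each subtracted term again contains a violated constraint, so it can be treated
by the same repair. This produces a tree of events with signs, whose vertices
we call rooms.

We never sum over this tree. Once all random values are fixed, each room whose
event occurs has exactly two doors, one for checking the present values and one
for checking the straddling constraints. These rooms therefore line up in
disjoint paths, and the algorithm walks along one of them. Since a path in a
tree first ascends and then descends, the walk is short.

Several ingredients are borrowed. The table of random values is from
\cite{MT10}, and our count of rooms is in the spirit of Moser's encoding
argument \cite{Mos09}. Updating a sample as constraints arrive appears in
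\cite{FVY21,WY24}. Resampling a violated constraint together with its neighbors
is how $2$-trees, which go back to Alon \cite{Alo91}, are used in
\cite{LWYZZ26}. Turning the signs of an expansion into movements of probability
mass is common to \cite{Ach26,JMP26,LWYZZ26}; in particular, negative terms
become reversed moves in \cite{Ach26}, and overwritten values are recorded so
as to undo a move in \cite{JMP26}. Cancelling signs by following paths is the
involution principle of Garsia and Milne \cite{GM81}, and the rooms and doors
come from the path-following proof of Sperner's lemma \cite{Coh67}.

The simplification comes from keeping the expansion on a single table. In
\cite{LWYZZ26}, an update proposes a canonical $2$-tree with its exact weight,
deletes and later reinserts the constraints around it by recursive calls,
transfers between even and odd terms, and may have to retry. The samplers of
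\cite{Ach26,JMP26} need, respectively, an approximate counter and an energy
bound for a flow through an auxiliary Markov chain. Here an update makes one
random choice of a starting point, followed by one walk which is determined by
the table.

\subsection{Organization}
Section \ref{sec:prelims} fixes notation. Section \ref{sec:rooms} defines the
rooms, states the estimates that we need (Proposition \ref{prop:rooms}), and
shows that the rooms form paths. Section \ref{sec:algorithm} gives the
algorithm and proves Theorem \ref{thm:main}. Proposition \ref{prop:rooms} is
proved in Section \ref{sec:estimates}.

\section{Preliminaries}\label{sec:prelims}

From now on we assume that $4ep\Delta^2\le1$. Set $D=\min(m,\Delta^2)$ and
$\theta=1/(6D)$. Since $4e>72/7$,
\begin{equation}\label{eqn:theta}
p\le\tfrac{7}{12}\theta.
\end{equation}
The \emph{block} $B(C)$ of a constraint $C$ is the union of the sets $\vbl(C')$
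which meet $\vbl(C)$. By \eqref{eqn:degree}, at most $D$ constraints have a
variable in $B(C)$.

\subsection{Lov\'asz Local Lemma}
For $\mc{G}\subseteq\mc{C}$, let $Z(\mc{G})$ be the probability that a uniform
assignment to all the variables satisfies $\mc{G}$, and let $\mu_{\mc{G}}$ be
the uniform distribution on the assignments that do. We need only the usual
induction behind the local lemma \cite{EL75}.

\begin{lemma}\label{lem:LLL}
For all $\mc{G}\subseteq\mc{C}$ and $C\in\mc{C}$, we have
$Z(\mc{G}\cup\{C\})\ge(1-2p)Z(\mc{G})$.
\end{lemma}
\begin{proof}
Let $\mc{G}'$ consist of the members of $\mc{G}$ which share no variable with
$C$. By independence, induction on $|\mc{G}|$, and
$(1-2p)^\Delta\ge1-2p\Delta\ge1/2$,
\[
Z(\mc{G})-Z(\mc{G}\cup\{C\})\le pZ(\mc{G}')\le p(1-2p)^{-\Delta}Z(\mc{G})
\le2pZ(\mc{G}).\qedhere
\]
\end{proof}

\subsection{Tables and tests}
We will add the constraints in batches. Fix
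$\mc{F}^-\subseteq\mc{F}\subseteq\mc{C}$ with $|\mc{F}\setminus\mc{F}^-|\le D$.
Our task is to turn a sample from $\mu_{\mc{F}^-}$ into a sample from
$\mu_{\mc{F}}$.

A \emph{table} $\omega$ has a cell $(v,j)$ for each variable $v$ and each
integer $j\ge0$, holding a value of $v$. Under the measure $\PP$, these values
are independent and uniform. A \emph{test} $t$ consists of a constraint
$C_t\in\mc{F}$ and a choice of one cell $(v,j_v)$ for each $v\in\vbl(C_t)$. It
\emph{passes} if the values in these cells satisfy $C_t$, and \emph{fails}
otherwise. We order the tests lexicographically and regard every set of tests
as an ordered list.

Given heights $h(v)\in\mathbb{Z}^{\ge0}$, the cell $(v,j)$ is \emph{current} if
$j=h(v)$ and \emph{old} if $j<h(v)$. Every test we consider will use only cells
of these two kinds. It is \emph{current} if all its cells are current,
\emph{old} if all its cells are old, and \emph{mixed} otherwise. Each
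constraint of $\mc{F}$ has exactly one current test. Resampling a block amounts
to raising the heights of its variables by one.

\section{Rooms and paths}\label{sec:rooms}

\subsection{The tree of rooms}
The following tree depends on $\mc{F}^-$ and $\mc{F}$, but not on the table.

\begin{definition}\label{def:rooms}
A \emph{room} $u$ carries heights $h_u$, a sign, and three lists of tests
$\Pass_u$, $\Fail_u$, $\Back_u$. A fourth list, $\Front_u$, consists of the
tests which are current for $h_u$ and are not in $\Pass_u$.

The root $\rho$ is positive and has $h_\rho=0$ and
$\Fail_\rho=\Back_\rho=\emptyset$. The list $\Pass_\rho$ consists of the
current tests of the constraints in $\mc{F}^-$.

A room $u$ has one child $ut$ for each $t\in\Front_u\cup\Back_u$. Let $S$
consist of $\Pass_u$ and the tests that precede $t$ in its own list. Then
\begin{gather*}
h_{ut}=h_u+\mathbf{1}_{B(C_t)},\qquad \Fail_{ut}=\Fail_u\cup\{t\},\\
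\Back_{ut}=\{s\in S: s\text{ is mixed for }h_{ut}\},\qquad
\Pass_{ut}=S\setminus\Back_{ut}.
\end{gather*}
The child has the same sign as $u$ if $t\in\Front_u$, and the opposite sign if
$t\in\Back_u$.
\end{definition}

Thus the tests in $\Front_u$ are current, those in $\Back_u$ are mixed, and
those in $\Pass_u$ are current or old. Let $X_u$ be the assignment in the
current cells of $u$, and define the events
\begin{align*}
E_u&=\{\text{all tests in $\Pass_u$ pass and all tests in $\Fail_u$ fail}\},\\
A_u&=E_u\cap\{\text{all tests in $\Front_u$ pass}\}.
\end{align*}
The definition is arranged so that
\begin{equation}\label{eqn:door}
E_u\cap\{t\text{ is the first test in its list to fail}\}
=E_{ut}\cap\{\text{all tests in $\Back_{ut}$ pass}\}.
\end{equation}
Indeed, both sides say that all of $S$ passes and all of $\Fail_{ut}$ fails.

Let $d(u)$ be the number of children of $u$. Number them $1,\dots,d(u)$, going
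through $\Back_u$ in reverse order and then through $\Front_u$ in order.

\begin{proposition}\label{prop:rooms}
Let $u$ be the room reached from $\rho$ by taking the children numbered
$i_1,\dots,i_\ell$.
\begin{enumerate}[\upshape(P1)]
\item $\Fail_u$ consists of $\ell$ old tests, no two of which share a cell.
\item $\PP[E_u]\le\theta^\ell Z(\mc{F}^-)$.
\item $i_1+\dots+i_\ell+d(u)\le(2\ell+1)D$.
\item There are at most $(2eD)^\ell$ rooms at depth $\ell$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:estimates}. By (P1), we may write
\begin{equation}\label{eqn:product}
A_u=O_u\cap\{X_u\text{ satisfies }\mc{F}\},
\end{equation}
where $O_u$ is the event that all tests in $\Fail_u$ fail and all old tests in
$\Pass_u$ pass. The event $O_u$ depends only on the old cells of $u$, so it is
independent of $X_u$.

\subsection{Following a path}
Fix a table $\omega$, and call a room $u$ \emph{open} if $\omega\in E_u$. Since
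$2eD\theta=e/3<1$, (P2) and (P4) give $\sum_u\PP[E_u]<\infty$. We may therefore
assume that only finitely many rooms are open. Every open room $u$ has two
doors.
\begin{itemize}
\item The \emph{front door} leads to $ut$, where $t$ is the first failing test
in $\Front_u$. If there is no such test, it leads outside.
\item The \emph{back door} leads to $ut$, where $t$ is the first failing test
in $\Back_u$. If there is no such test, it leads to the parent of $u$, or
outside when $u=\rho$.
\end{itemize}
The \emph{entrances} are the root, if it is open, and the negative rooms $u$
with $\omega\in A_u$. The \emph{exits} are the positive rooms $u$ with
$\omega\in A_u$. The \emph{walk} from an entrance leaves each positive room by
its front door and each negative room by its back door, until it is outside.

\begin{lemma}\label{lem:paths}
The walks from the entrances are disjoint simple paths of open rooms. Each one
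ends at an exit, and each exit is the end of one of them.
\end{lemma}
\begin{proof}
By \eqref{eqn:door}, $u$ is open and has a door leading to $ut$ if and only if
$ut$ is open and its back door leads to $u$. So the doors that do not lead
outside come in matched pairs.

Call the front door of a positive room and the back door of a negative room
\emph{outgoing}, and the other doors \emph{incoming}. A matched pair consists
of a front door and a back door in rooms of equal sign, or of two back doors in
rooms of opposite sign. In both cases one door is outgoing and the other is
incoming. We obtain a finite directed graph on the open rooms, with all in- and
out-degrees at most one. Its sources are the rooms whose incoming door leads
outside, which are the entrances. Its sinks are the rooms whose outgoing door
leads outside, which are the exits. In any such graph, the paths starting at
the sources are simple and disjoint, and they match the sources to the sinks.
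\end{proof}

\section{The main sampling algorithm}\label{sec:algorithm}

The algorithm splits $\mc{C}$ into $\lceil m/D\rceil$ batches of size at most
$D$. It starts from a uniform assignment $X$ and adds the batches in turn, each
time replacing $X$ by the output of the subroutine $\Extend(X)$ below.

The subroutine uses a \emph{random descent} of the tree. Starting at $\rho$, go
through the children of the present room in their numbered order, tossing for
each a coin with probability $\theta$ of heads. Move to the first child that
gets heads and repeat; stop if no child does. The descent visits a given room
at depth $\ell$ with probability at most $\theta^\ell$, so it stops almost
surely by (P4). In the notation of Proposition \ref{prop:rooms}, it stops at
$u$ with probability
\[
r(u)=\theta^\ell(1-\theta)^{i_1+\dots+i_\ell-\ell+d(u)}.
\]
Let $w(u)=\prod_{t\in\Fail_u}\PP[t\text{ fails}]\le p^\ell$. A negative room
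has depth $\ell\ge2$, because $\Back_\rho=\emptyset$. For such a room
$(2\ell+1)D\le5\ell D/2$, so (P3), Bernoulli's inequality, and
\eqref{eqn:theta} give
\begin{equation}\label{eqn:accept}
r(u)\ge\bigl(\theta(1-\theta)^{5D/2}\bigr)^\ell
\ge\bigl(\tfrac{7}{12}\theta\bigr)^\ell\ge w(u).
\end{equation}

\medskip
\noindent$\mathbf{Extend}(X)$: The input satisfies $\mc{F}^-$, and the output
will satisfy $\mc{F}$.
\begin{enumerate}[(E1)]
\item If $X$ violates a constraint of $\mc{F}\setminus\mc{F}^-$, set $u=\rho$
and go to (E4).
\item Otherwise, run the random descent, and let $u$ be the room where it
stops. If $u$ is negative, go to (E3) with probability $w(u)/r(u)$. In all
other cases, return $X$.
\item Write a uniform violating assignment in the cells of each test in
$\Fail_u$ (for an atomic constraint there is only one), and independent uniform
values in the other old cells of $u$. If an old test in $\Pass_u$ fails, return
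$X$.
\item Write $X$ in the current cells of $u$. The remaining cells receive
independent uniform values when they are first read. Follow the walk from the
entrance $u$ to its exit $u'$, and return $X_{u'}$.
\end{enumerate}

\subsection{The distribution of the output}

\begin{proposition}\label{prop:extend}
If $X\sim\mu_{\mc{F}^-}$, then $\Extend(X)\sim\mu_{\mc{F}}$. Moreover, the
subroutine visits a room at depth $\ell$ with probability at most
$2(e/3)^\ell$.
\end{proposition}
\begin{proof}
Let $I_\rho=E_\rho\setminus A_\rho$, and let $I_u=A_u$ for negative $u$. We
claim that for each of these rooms and each measurable set $\mc{T}$ of tables,
\begin{equation}\label{eqn:start}
\Pr[\text{the walk starts at $u$ and }\omega\in\mc{T}]
=\PP[I_u\cap\mc{T}]/Z(\mc{F}^-).
\end{equation}
For $u=\rho$, this holds because $I_\rho$ is the event that $X_\rho$ satisfies
$\mc{F}^-$ but not $\mc{F}$. Now let $u$ be negative. With probability
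$Z(\mc{F})/Z(\mc{F}^-)$ we reach (E2), and then $X\sim\mu_{\mc{F}}$.
Independently of $X$, we go on to (E3) in the room $u$ with probability $w(u)$,
by \eqref{eqn:accept}. By (P1), $w(u)$ is the probability that all tests in
$\Fail_u$ fail, and (E3) draws the old cells conditioned on this event. The
check in (E3) then restricts to $O_u$. Hence \eqref{eqn:start} follows from
\eqref{eqn:product}.

By \eqref{eqn:start}, for a fixed table all walks carry the same weight, except
that we omit the one-room walk from $\rho$ to itself, which exists exactly when
$\omega\in A_\rho$. The walks match entrances to exits by Lemma
\ref{lem:paths}. Summing \eqref{eqn:start} over the starting rooms therefore
gives, for every positive $u'\ne\rho$,
\[
\Pr[\text{the walk ends at $u'$ and }\omega\in\mc{T}]
=\PP[A_{u'}\cap\mc{T}]/Z(\mc{F}^-).
\]
By \eqref{eqn:product}, the output conditioned on ending at $u'$ has law
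$\mu_{\mc{F}}$. The only other possibility is that $X$ is returned in (E2) or
(E3). There $X\sim\mu_{\mc{F}}$, and the decision to return does not depend on
$X$, so the output again has law $\mu_{\mc{F}}$.

For the second assertion, fix a room $u$ at depth $\ell$. For each table, at
most one walk passes through $u$, and none does unless $u$ is open. By
\eqref{eqn:start} and (P2), our walk visits $u$ with probability at most
$\PP[E_u]/Z(\mc{F}^-)\le\theta^\ell$. The descent obeys the same bound. Now sum
over the at most $(2eD)^\ell$ rooms at depth $\ell$.
\end{proof}

\subsection{Analysis of the main algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:extend} and induction over the batches, the output has
law $\mu_{\mc{C}}$. Let $L=\lceil11\log(2m/\epsilon)\rceil$, so that
$2m(e/3)^L\le\epsilon$. With probability at least $1-\epsilon$, no call to
$\Extend$ visits depth $L$. A call starts at the root and moves only along
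edges of the tree, so it then stays at depths less than $L$. Its descent and
its walk are simple paths, and together they visit at most $3L$ rooms.

Each of these rooms costs time $\tilde O(kD)$. To see this, represent a room by
its nonzero heights, its lists $\Front$, $\Back$, $\Fail$, and the old tests in
$\Pass$; the current tests in $\Pass$ are implicit. Raising a block affects at
most $D$ current tests, so this description has size $\tilde O(LkD)$. A block
and the constraints meeting it are found by scanning $O(kD)$ entries of the
variable--constraint incidence lists. Hence we can compute a child, or find
where a door leads, in time $\tilde O(LkD)$. Parents are kept on a stack. The
ratio $w(u)/r(u)$ is a quotient of integers with $\tilde O(LkD)$ bits. The
assignment $X$ stays in one array, the other cells that we read are kept in a
dictionary, and (E4) changes $X$ only where $h_u\ne h_{u'}$.

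There are at most $2m/D$ calls, each costing $\tilde O(kD)$. Drawing the
initial assignment and building the incidence lists costs $\tilde O(n+mk)$, and
the theorem follows. (We have allowed draws of uniform random integers.
Generating these from fair bits by rejection adds one more logarithmic factor
to the high-probability bound.)
\end{proof}

\section{Estimates for rooms: Proof of Proposition \ref{prop:rooms}}
\label{sec:estimates}

\begin{proof}[Proof of Proposition \ref{prop:rooms}]
We use the following consequence of Definition \ref{def:rooms}. A test in
$\Back_{ut}$ was not old at $u$, since old tests stay old. Therefore
\begin{equation}\label{eqn:back}
\text{each test in $\Back_{ut}$ is current at $u$, or precedes $t$ in
$\Back_u$.}
\end{equation}

\smallskip
\noindent\textbf{(P1).} We prove by induction that (P1) holds and that no test
in $\Back_u$ shares a cell with a test in $\Fail_u$. Both statements are
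trivial at the root. Consider a child $ut$. The test $t$, and by
\eqref{eqn:back} every test $s\in\Back_{ut}$, is current at $u$ or lies in
$\Back_u$. In either case it shares no cell with a test in $\Fail_u$. The test
$t$ is old at $ut$, because $\vbl(C_t)\subseteq B(C_t)$. Finally, if
$s\in\Back_{ut}$ shared a cell with $t$, then $\vbl(C_s)\subseteq B(C_t)$, and
$s$ would be old at $ut$ rather than mixed.

\smallskip
\noindent\textbf{(P2).} Let $\mc{G}$ consist of the constraints in $\mc{F}^-$
which meet none of the $\ell$ blocks raised on the way to $u$. Then
$|\mc{F}^-\setminus\mc{G}|\le\ell D$, and the current tests of the constraints
in $\mc{G}$ all lie in $\Pass_u$. So $E_u$ implies that $X_u$ satisfies
$\mc{G}$ and that $\ell$ tests on disjoint sets of old cells fail. By
independence and Lemma \ref{lem:LLL},
\[
\PP[E_u]\le p^\ell Z(\mc{G})\le\bigl(p(1-2p)^{-D}\bigr)^\ell Z(\mc{F}^-)
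\le\theta^\ell Z(\mc{F}^-),
\]
where the last step uses \eqref{eqn:theta} and $(1-2p)^D\ge1-2pD\ge7/12$.

\smallskip
\noindent\textbf{(P3).} Since $d(\rho)\le D$, it suffices to show that
$d(ut)\le d(u)-i+2D$ when $ut$ is child number $i$ of $u$. At most $D$ tests in
$\Back_{ut}$ were current at $u$, since their constraints must meet $B(C_t)$.
By \eqref{eqn:back}, the others precede $t$ in $\Back_u$. Likewise, at most $D$
tests in $\Front_{ut}$ have a constraint meeting $B(C_t)$. The others were
current at $u$ and are not in $S\cup\{t\}$, so they lie in $\Front_u$, and they
follow $t$ if $t\in\Front_u$. By the way we numbered the children, all but at
most $2D$ tests in $\Front_{ut}\cup\Back_{ut}$ thus correspond to children of
$u$ with numbers greater than $i$. There are $d(u)-i$ such children.

\smallskip
\noindent\textbf{(P4).} Let $\ell\ge1$. Applying (P3) to the parent of $u$,
which has at least $i_\ell$ children, gives $i_1+\dots+i_\ell\le2\ell D$. The
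number of sequences of $\ell$ positive integers with this property is
$\binom{2\ell D}{\ell}\le(2eD)^\ell$.
\end{proof}

\end{document}
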